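\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\E{\mathbb E}
\newcommand\Pb{\mathbb P}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\Sk{\mathfrak S_k}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\bM{\mathbf M}
\newcommand\bmm{\mathbf m}
\newcommand\be{\mathbf e}
\newcommand\bi{\mathbf i}
\newcommand\one{\mathbf 1}
\newcommand\sA{\mathsf A}
\newcommand\sd{\mathsf d}
\DeclareMathOperator\Tr{Tr}
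\DeclareMathOperator\tr{tr}
\DeclareMathOperator\spec{sp}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diag{diag}

\title{A sharp criterion for the strong $\Sk$-circular limit\\ of random tensor flattenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dartois, Male and Nechita proved that the flattenings of a large random tensor of order $2k$ converge in moments to a circular system over the group algebra of $\Sk$. We determine when operator norms converge too. Under a Lindeberg condition, and provided the largest entry tends to zero, strong convergence in probability holds if and only if the squared column norms of the flattenings stay asymptotically in an explicit Euclidean ball. Whenever these column norms are bounded, we also find the asymptotic norm of every polynomial. For diluted tensors this gives an exact threshold $N^kp_N\sim b_*\log N$, which for $k\ge3$ can exceed the threshold for a single flattening.
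\end{abstract}

\noindent Primary 15B52, 46L54; Keywords: Random Tensors, Free Probability, Strong Convergence, Sparse Random Matrices, Non-backtracking Operator

\tableofcontents

\section{Introduction and statement of the problem}

Fix integers $k,q\ge1$, and write $[N]=\{1,\dots,N\}$ and $n=N^k$. We consider an array
$$M_N=(x_\bi)_{\bi\in[N]^{2k}},\qquad x_\bi=(x_\bi^{(1)},\dots,x_\bi^{(q)})\in\RR^q,$$
that is, $q$ real tensors of order $2k$. A single real tensor corresponds to $q=1$ and a complex one to $q=2$. A \emph{flattening} of a tensor is the $n\times n$ matrix obtained by reading $k$ of its slots, in some order, as a row index and the other $k$, in some order, as a column index. It is convenient to separate the choice of the slots from their ordering.

\begin{definition}
For $S\subset[2k]$ with $|S|=k$ and $I,J\in[N]^k$, let $[I,J]_S\in[N]^{2k}$ be the multi-index that reads $I$ on the slots in $S$ and $J$ on the others. Let $\sA$ be the set of pairs $\alpha=(j,S)$ with $j\in[q]$, and put $\bar\alpha=(j,[2k]\setminus S)$. For $\alpha\in\sA$ and $\eta\in\Sk$ set
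$$M_\alpha(I,J)=x^{(j)}_{[I,J]_S},\qquad U_\eta\be_I=\be_{\eta I},\qquad\text{where }\eta I=(i_{\eta^{-1}(1)},\dots,i_{\eta^{-1}(k)}).$$
We write $\bM_N$ for the family of all the $M_\alpha$ and $U_\eta$.
\end{definition}

Then $M_\alpha^*=M_{\bar\alpha}$, and the flattenings are exactly the matrices $U_\eta M_\alpha U_{\eta'}$.

\begin{hypothesis}\label{hyp}
The $x_\bi$ are independent copies of a centered vector $x$, whose law may depend on $N$. For every $\eps>0$, as $N\to\infty$,
\begin{gather}
n\,\E[xx^\top]\to 1_q,\qquad n\,\E\big[|x|^2\,1_{|x|>\eps}\big]\to0,\tag{H1}\\
n^2\,\Pb(|x|>\eps)\to0.\tag{H2}
\end{gather}
\end{hypothesis}

Condition (H2) means that the largest entry tends to zero in probability.

\begin{example}\label{ex}
\begin{enumerate}
\item Let $x=\xi/\sqrt n$, where $\xi$ is a fixed centered vector with identity covariance. Then (H1) holds.
\item Let $q=1$, let $y$ be a bounded real variable with $\E y^2=1$, and let $\zeta$ be an independent Bernoulli variable of parameter $p_N\le1/2$, with $np_N\to\infty$. The \emph{diluted} tensor, with entries
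$$x=\frac{\zeta y-p_N\E y}{\sqrt{np_N(1-p_N(\E y)^2)}},$$
satisfies (H1) and (H2).
\end{enumerate}
\end{example}

Dartois, Male and Nechita \cite{DMN} studied one complex tensor whose moments of each order greater than two are $o(1/n)$. They proved that the expected normalized traces of polynomials in $\bM_N$ converge, and that the limit is circular over $\CC\Sk$. A statement of this kind leaves $o(n)$ eigenvalues uncontrolled. For instance, it bounds the largest Schmidt coefficient of a random bosonic state only from below.

This paper concerns \emph{strong} convergence, in which the operator norm of every polynomial must converge as well. For one real tensor with flattenings $(M_{N,\sigma})_{\sigma\in\mathfrak S_{2k}}$, Theorem \ref{main} states that, under Hypothesis \ref{hyp}, strong convergence holds if and only if
\begin{equation}\label{intro}
\max_{I\in[N]^k}\ \frac1{k!}\sum_{\sigma\in\mathfrak S_{2k}}\big(\|M_{N,\sigma}\be_I\|^2-1\big)^2\le1+o(1)\quad\text{in probability.}
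\end{equation}
In particular the columns need not have asymptotically equal norms. The theorem also gives the norm of every polynomial whenever the left side of \eqref{intro} is bounded in probability.

Strong convergence was first proved for GUE matrices \cite{HT}. It was extended to joint distributions with deterministic matrices \cite{Male} and to Wigner matrices with four moments \cite{And}. The most general results we know of for sparse or correlated entries come from the Gaussian theory of \cite{BBvH}, applied to operator-valued limits in \cite{JLNP}, and from the universality theorem of \cite{BvH}. For entries bounded by $R$, the error in that theorem contains the term $R^{1/3}(\log N)^{2/3}$. It therefore reaches diluted tensors when $np_N\gg(\log N)^4$, and we regard strong convergence in that range as accessible by known methods. At the scale $np_N\asymp\log n$, the extreme eigenvalues of \emph{one} sparse symmetric matrix were determined by Tikhomirov and Youssef \cite{TY} and by Alt, Ducatez and Knowles \cite{ADK}. To our knowledge, neither a criterion nor a norm formula for general polynomials was known at that scale, even for $k=1$. Other recent limit theorems for random tensors, such as \cite{NP,BI}, concern trace invariants and empirical spectral distributions.

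For the two models of Example \ref{ex}, the criterion becomes explicit.

\begin{corollary}\label{appl}
\begin{enumerate}
\item If $x=\xi/\sqrt n$, then $\bM_N$ converges strongly to its $\Sk$-circular limit if and only if $t^4\,\Pb(|\xi|>t)\to0$ as $t\to\infty$.
\item For the diluted tensor, suppose that $np_N/\log N\to b\in[0,\infty]$. Put
$$h(s)=\sup_{t\in\RR}\big(ts+1-\E e^{ty^2}\big),\qquad b_*(k)=\max_{1\le j\le k}\ \frac{j}{h\big(1+1/\sqrt{(k-j+1)!}\big)}.$$
Then $\bM_N$ converges strongly to its $\Sk$-circular limit if and only if $b\ge b_*(k)$.
\end{enumerate}
\end{corollary}

The tail condition in item 1 is the classical one for a single Wigner matrix \cite{BY}. In item 2, take $|y|=1$, so that $h(s)=s\log s-s+1$. Then $b_*(1)=1/(2\log2-1)\approx2.59$ is the constant of \cite{TY,ADK}, while $b_*(2)\approx5.18$ and $b_*(3)\approx13.54$. By the case $k=1$ in dimension $n$, a single flattening converges strongly as soon as $b\ge k\,b_*(1)$. On the other hand $b_*(k)\ge2\,k!$, because $h(1+\delta)\le\delta^2/2$ for $\delta\ge0$. For every $k\ge3$ there is thus a range of $b$ in which each flattening converges strongly but the family does not. The obstruction comes from columns with repeated indices.

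Whenever strong convergence holds, the symmetrized and antisymmetrized matrices $S_{1,N}$ and $S_{2,N}$ of \cite{DMN} have norm tending to $2$, the edge of the singular value law found there. The lower bound of \cite{DMN} on the largest Schmidt coefficient is then exact.

Our proof borrows several ideas. We use the linearization trick of \cite{HT}, and non-backtracking operators with matrix weights built from a resolvent, as in Bordenave and Collins \cite{BC}. The weighted Ihara--Bass identity goes back to \cite{WF}. The second moment over pairs of long paths follows Benaych-Georges, Bordenave and Knowles \cite{BBK}. Comparing an atypical vertex with a tree whose root is modified is the approach of \cite{TY,ADK}. The additions here are non-backtracking weights that depend on the random columns, the path counting for tensors, and the exact criterion of Proposition \ref{crit}.

\medskip
\noindent\textbf{Organisation of the paper.} Section \ref{s2} defines the limit and its local perturbations, states the theorem, and derives Corollary \ref{appl}. Section \ref{s3} is operator-theoretic and treats the local perturbations. Section \ref{s4} proves convergence in distribution and some estimates on columns. Section \ref{s5}, which contains the combinatorics, bounds norms from above. Section \ref{s6} bounds them from below and concludes.

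\section{The strong limit of flattenings}\label{s2}

We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\tr$ for the normalized trace.

\subsection{The circular system and its local models}\label{s21}

We realize the limit on a Fock space, as is usual for operator-valued circular systems \cite{Spe}. Let $\mathcal H$ have as orthonormal basis the words $\eta_0\alpha_1\eta_1\cdots\alpha_t\eta_t$, with $t\ge0$, $\eta_s\in\Sk$ and $\alpha_s\in\sA$. Let $\Omega$ be the word $\id$, and let $\phi=\langle\Omega,\cdot\,\Omega\rangle$. The unitary $u_\eta$ replaces the first letter $\eta_0$ by $\eta\eta_0$. The isometry $l_\alpha$ prefixes a word with the two letters $\id\,\alpha$. Hence
\begin{equation}\label{rel}
l_\alpha^*u_\eta l_\beta=\delta_{\eta,\id}\,\delta_{\alpha,\beta},\qquad l_\alpha^*u_\eta\Omega=0.
\end{equation}
Put $m_\alpha=l_\alpha+l_{\bar\alpha}^*$, and let $\bmm$ be the family of all the $m_\alpha$ and $u_\eta$. By induction on word length, $\Omega$ is cyclic for $\bmm$. From \eqref{rel},
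\begin{equation}\label{wick}
\phi(u_{\eta_0}m_{\alpha_1}u_{\eta_1}\cdots m_{\alpha_p}u_{\eta_p})
=\delta_{\eta_0\cdots\eta_p,\id}\sum_{\pi\in\mathrm{NC}_2(p)}\ \prod_{\{s<t\}\in\pi}\delta_{\bar\alpha_s,\alpha_t}\,\delta_{\eta_s\cdots\eta_{t-1},\id},
\end{equation}
where $\mathrm{NC}_2(p)$ is the set of non-crossing pairings of $[p]$. With $\mathcal E(a)=\sum_\eta\phi(au_\eta^*)u_\eta$, this says that the $m_\alpha$ are circular over $\CC\Sk$, with $\mathcal E(m_\alpha u_\eta m_\beta^*)=\delta_{\eta,\id}\delta_{\alpha,\beta}$. The variables $u_\eta m_\alpha u_{\eta'}$ form the $\Sk$-circular limit of \cite{DMN}, written in real coordinates.

\begin{definition}
The family $\bM_N$ \emph{converges strongly} to $\bmm$ if, for every non-commutative polynomial $P$, we have $\tr P(\bM_N)\to\phi(P(\bmm))$ and $\|P(\bM_N)\|\to\|P(\bmm)\|$ in probability.
\end{definition}

The next family describes the flattenings as seen from a column of atypical norm.

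\begin{definition}
Let $v$ be a transitive $\Sk$-set, and let $U_\eta$ also denote the action of $\eta$ on $\CC^v$.
\begin{enumerate}
\item A \emph{profile} on $v$ is a family $C=(C_I)_{I\in v}$ of real positive semidefinite matrices with rows and columns indexed by $\sA$. We write $\one$ for the profile of identity matrices, $\|C\|=\max_I\|C_I\|$, and $C(\alpha,\beta)=\diag(C_I(\alpha,\beta))_{I\in v}$. We set
$$\kappa(C)=\sum_{\eta\in\Sk}\|C_{\eta I}-1\|_2^2,$$
which does not depend on $I\in v$.
\item Define $F_\alpha:\CC^v\to\mathcal H\otimes\CC^\sA\otimes\CC^v$ by $F_\alpha\be_I=\Omega\otimes C_I^{1/2}\be_\alpha\otimes\be_I$. The \emph{local model} $\bmm^C$ consists of the operators
$$m_\alpha^C=\begin{pmatrix}0&F_{\bar\alpha}^*\\F_\alpha&m_\alpha\otimes1\end{pmatrix},\qquad
u_\eta^C=\begin{pmatrix}U_\eta&0\\0&u_\eta\otimes1\end{pmatrix}$$
on $\CC^v\oplus(\mathcal H\otimes\CC^\sA\otimes\CC^v)$. We call $\CC^v$ the \emph{root}.
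\end{enumerate}
\end{definition}

The map $C\mapsto\bmm^C$ is norm continuous, and
\begin{equation}\label{FF}
F_\alpha^*(a\otimes1)F_\beta=\phi(a)\,C(\alpha,\beta)\qquad\text{for every bounded operator $a$ on }\mathcal H.
\end{equation}
For $v=\Sk$, splitting off the last two letters of each word with $t\ge1$ identifies $\bmm$ with $\bmm^\one$. The following statement is proved in Section \ref{s3}.

\begin{proposition}\label{crit}
We have $\|P(\bmm^C)\|\le\|P(\bmm)\|$ for every polynomial $P$ if and only if $\kappa(C)\le1$.
\end{proposition}

\begin{example}
Let $k=q=1$ and $C=a\one$, so that $\kappa(C)=2(a-1)^2$. On the subspace it generates from the root, $m^C_\alpha m^C_{\bar\alpha}+m^C_{\bar\alpha}m^C_\alpha$ is the Jacobi matrix with diagonal $(2a,3,3,\dots)$ and off-diagonal $(\sqrt{2a},\sqrt2,\sqrt2,\dots)$. It has an eigenvalue outside $[3-2\sqrt2,3+2\sqrt2]$ exactly when $|a-1|>1/\sqrt2$.
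\end{example}

\subsection{Main theorem and its applications}

\subsubsection{Statement}

Let $V$ be the set of $\Sk$-orbits in $[N]^k$. We call them \emph{vertices} and identify them with multisets of $k$ indices. As $\Sk$-sets they fall into finitely many \emph{types}, and we fix identifications between vertices of the same type. For $I\in[N]^k$ and $v\in V$ put
\begin{equation}\label{gram}
C_{S,I}=\sum_{J\in[N]^k}x_{[J,I]_S}\,x_{[J,I]_S}^\top,\qquad C_I=\bigoplus_SC_{S,I},\qquad C_v=(C_I)_{I\in v},\qquad\kappa_N=\max_{v\in V}\kappa(C_v).
\end{equation}
Thus $C_{S,I}$ is the Gram matrix of the $q$ columns $M_{(j,S)}\be_I$. For $q=1$, $\kappa_N$ is the left side of \eqref{intro}.

\begin{theorem}\label{main}
Assume \textup{(H1)}.
\begin{enumerate}
\item For every self-adjoint polynomial $P$, the empirical spectral distribution of $P(\bM_N)$ converges weakly, almost surely, to the distribution of $P(\bmm)$.
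\end{enumerate}
Assume also \textup{(H2)}.
\begin{enumerate}\setcounter{enumi}{1}
\item If $\kappa_N$ is bounded in probability, then for every polynomial $P$,
$$\|P(\bM_N)\|-\max\Big(\|P(\bmm)\|,\ \max_{v\in V}\|P(\bmm^{C_v})\|\Big)\longrightarrow0\quad\text{in probability.}$$
\item The family $\bM_N$ converges strongly to $\bmm$ if and only if $\Pb(\kappa_N>1+\eps)\to0$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

Item 1 is a mild extension of \cite{DMN}, proved along the same lines; the substance is in items 2 and 3. If $\kappa_N$ is not bounded in probability, then neither is $\max_\alpha\|M_\alpha\|$, so item 2 covers every case with bounded norms. We do not treat arrays that violate (H2), except in item 1 of Corollary \ref{appl}, where (H2) turns out to be necessary.

\begin{remark}[Complex tensors]
Suppose the entries are copies of a centered complex variable $\omega$ satisfying the Lindeberg condition, with $n\E|\omega|^2\to c>0$ and $n\E\omega^2\to c'$. This holds under the hypothesis of \cite{DMN}. The entrywise conjugate of a flattening is the adjoint of another flattening, so we may pass to real coordinates.

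If $|c'|<c$, a fixed real-linear change of variables gives (H1) with $q=2$, and the theorem applies as stated.

If $|c'|=c$, then up to a constant factor $\omega=x+\mathrm ix'$, where $x$ satisfies (H1) with $q=1$ and $n\E x'^2\to0$. The perturbation argument of Section \ref{s42} shows that $x'$ does not affect item 1. Under (H2), strong convergence holds if and only if $x$ satisfies the criterion and the largest column norm of the flattenings of $x'$ tends to zero in probability. Necessity is clear. For sufficiency, apply item 3 to the entries $\xi/\sqrt n$ and $tx'+\xi/\sqrt n$, where $\xi$ is an independent sign. This bounds the flattenings of $x'$ by $4/t+o(1)$ for every $t>0$.
\end{remark}

We shall also use the profile $C'_v$, defined as in \eqref{gram} but summing only over those $J$ that contain no index of $v$. For such $J$, the position $[J,I]_S$ determines $S$, $I$ and $J$. Hence the blocks $C'_{S,I}$ of $C'_v$ involve disjoint sets of entries and are independent.

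\subsubsection{Examples: proof of Corollary \ref{appl}}

We use the inequalities recalled in Section \ref{s41}.

\emph{Fixed law.} If $\|M_\alpha\|\to2$ for all $\alpha$, then with probability tending to one all entries satisfy $|x_\bi|\le3\sqrt q$. Hence $n^2\Pb(|\xi|>3\sqrt{qn})\to0$. The tail condition follows by monotonicity, since $(N+1)^k/N^k\to1$.

Conversely, the tail condition implies (H2) and $\E|\xi|^3<\infty$. After the truncation of Section \ref{s42}, each entry of $C_{S,I}$ is a sum of independent terms bounded by $R$, with total variance $O(n^{-1/2})$. Bennett's inequality and a union bound give $\kappa_N\to0$.

\emph{Diluted tensor.} If $b=\infty$, Bernstein's inequality gives $\kappa_N\to0$. Let $b<\infty$, so that $p_N\to0$. By Lemma \ref{cols}(i) we may replace $C_v$ by $C'_v$. If $v$ has stabilizers of order $s$, then
$$\kappa(C'_v)=s\sum_S\sum_{I\in v}(C'_{S,I}-1)^2.$$
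For every real $t$,
$$\frac1{np_N}\log\E\exp(t\,np_N\,C'_{S,I})\longrightarrow\Lambda(t):=\E e^{ty^2}-1.$$
By the G\"artner--Ellis theorem, the vector $(C'_{S,I})$ satisfies a large deviation principle with speed $np_N$ and rate $\sum h(\cdot)$.

Since $\Lambda'''>0$, the function $h''=1/\Lambda''(h')$ is decreasing. So is $h(1+\delta)/\delta^2=\int_0^1(1-t)h''(1+t\delta)\,dt$. It follows that, for $\rho>0$,
$$\inf\Big\{\sum_ih(1+\delta_i):\ \sum_i\delta_i^2\ge\rho^2\Big\}=h(1+\rho).$$
Indeed, either some $\delta_i\ge\rho$, or $h(1+\delta_i)\ge\delta_i^2h(1+\rho)/\rho^2$ for every $i$. Therefore
$$\Pb\big(\kappa(C'_v)>1+\eps\big)=N^{-b\,h(1+\sqrt{(1+\eps)/s})+o(1)}.$$
A type with $j$ distinct indices contains of the order of $N^j$ vertices, and the largest $s$ for given $j$ is $(k-j+1)!$. If $b\ge b_*(k)$, the sum of these probabilities over $v$ tends to zero for every $\eps>0$, since $h$ is strictly increasing on $[1,\infty)$. If $b<b_*(k)$, the sum tends to infinity for some $\eps>0$. By \eqref{union}, one of the events then occurs with probability tending to one. \qed

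\section{Proof of the criterion of Section \ref{s21}}\label{s3}

\subsection{Pencils and their Schur complements}

A \emph{pencil} is an expression
$$L(\bmm)=\sum_{\eta\in\Sk}a_\eta\otimes u_\eta+\sum_{\alpha\in\sA}a_\alpha\otimes m_\alpha$$
with coefficients in some $\mathrm M_D(\CC)$, such that $a_\eta^*=a_{\eta^{-1}}$ and $a_\alpha^*=a_{\bar\alpha}$. Applied to the real and imaginary parts of the generators, the linearization trick reads as follows.

\begin{theorem}[{\cite[Theorem 2.2]{HT}}]\label{lin}
Let $\mathbf x$ and $\mathbf y$ be families in unital $C^*$-algebras, indexed like $\bmm$, with the same adjoint relations and with $u_\id=1$. If $\spec L(\mathbf y)\subset\spec L(\mathbf x)$ for every pencil $L$, then $\|P(\mathbf y)\|\le\|P(\mathbf x)\|$ for every polynomial $P$.
\end{theorem}

Fix a pencil and $z\notin\spec L(\bmm)$, and put $\bar G(z)=(\id\otimes\phi)[(z-L(\bmm))^{-1}]$. By \eqref{FF}, the Schur complement of $z-L(\bmm^C)$ at the root is
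\begin{equation}\label{Z}
Z(C,z)=z-\sum_\eta a_\eta\otimes U_\eta-\sum_{\alpha,\beta}a_\alpha^*\bar G(z)a_\beta\otimes C(\alpha,\beta).
\end{equation}
So $z\notin\spec L(\bmm^C)$ if and only if $Z(C,z)$ is invertible. In that case $Z(C,z)^{-1}$ is a corner of the resolvent, and
\begin{equation}\label{Zbound}
\|Z(C,z)^{-1}\|\le\dist\big(z,\spec L(\bmm^C)\big)^{-1}.
\end{equation}

The matrix $Z(\one,z)$ represents on $\CC^D\otimes\CC^v$ an element of $\mathrm M_D(\CC)\otimes\CC\Sk$ that does not depend on $v$. For $v=\Sk$ the representation is faithful and $\bmm^\one=\bmm$. Hence this element has an inverse
$$G(z)=\sum_\eta G_\eta(z)\otimes u_\eta,\qquad\text{with }G_\id=\bar G\ \text{ and }\ \|G(z)\|\le\dist(z,\spec L(\bmm))^{-1}.$$
We keep the letter $G$ for its action on any $\CC^D\otimes\CC^v$. Define
$$\Psi_z(Y)=\sum_{\eta,\alpha}G_\eta a_\alpha Ya_\alpha^*G_\eta^*,\qquad
\Xi_t(z)=\Tr\Psi_z^t(1)=\sum_{\eta_s,\alpha_s}\|G_{\eta_1}a_{\alpha_1}\cdots G_{\eta_t}a_{\alpha_t}\|_2^2.$$

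\begin{lemma}\label{contr}
If $z\in\RR\setminus\spec L(\bmm)$, then $\Xi_t(z)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The matrix $Q=-\bar G'(z)=(\id\otimes\phi)[(z-L(\bmm))^{-2}]$ is positive definite. Differentiating $G=Z(\one,z)^{-1}$ gives $-G'=G(1+\sum_\alpha a_\alpha Qa_\alpha^*\otimes1)G$. Since $G_{\eta^{-1}}=G_\eta^*$, applying $\id\otimes\phi$ yields
$$Q=(\id\otimes\phi)[G^2]+\Psi_z(Q).$$
The first term on the right is positive definite, so $\Psi_z(Q)\le\theta Q$ for some $\theta<1$. As $\Psi_z$ preserves order, $\Psi_z^t(1)\le\|Q^{-1}\|\theta^tQ$.
\end{proof}

\subsection{Proof of Proposition \ref{crit}}

Write $\kappa=\kappa(C)$, and consider the real matrices $T_{\eta\alpha\beta}=U_\eta\,(C(\alpha,\beta)-\delta_{\alpha,\beta})$ on $\CC^v$. They satisfy
\begin{equation}\label{TT}
\sum_{\eta,\alpha,\beta}T_{\eta\alpha\beta}T_{\eta\alpha\beta}^*=\sum_\eta U_\eta\diag\big(\|C_I-1\|_2^2\big)_{I\in v}U_\eta^*=\kappa\cdot1.
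\end{equation}
So the squared Hilbert--Schmidt norms of all products of $t$ of them add up to $|v|\kappa^t$.

\medskip\noindent\textbf{Case $\kappa\le1$.} Let $L$ be a pencil and let $z\in\RR\setminus\spec L(\bmm)$. Then
$$G\,Z(C,z)=1-Y,\qquad Y=\sum_{\eta,\alpha,\beta}G_\eta a_{\bar\alpha}G_\id a_\beta\otimes T_{\eta\alpha\beta}.$$
By Cauchy--Schwarz, $\|Y^t\|^2\le\Xi_{2t}(z)\,|v|\,\kappa^t$, which tends to zero by Lemma \ref{contr}. So $Z(C,z)$ is invertible. Hence $\spec L(\bmm^C)\subset\spec L(\bmm)$, and Theorem \ref{lin} applies.

\medskip\noindent\textbf{Case $\kappa>1$.} We construct a polynomial $\Pi$ with matrix coefficients such that $\Pi(\bmm)$ is invertible and $\Pi(\bmm^C)$ is not. This suffices: the norm inequalities would give a unital $*$-homomorphism from $C^*(\bmm)$ to $C^*(\bmm^C)$ that matches the generators, and its matrix amplifications preserve invertibility.

On $\mathcal V=\CC^v\otimes\CC^{\{0\}\cup\sA}$, with matrix units $E_{\cdot\,\cdot}$ in the second factor, set
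$$c_{\eta,\alpha}=\delta_{\eta,\id}\,1\otimes E_{\alpha0}+\kappa^{-1}\sum_\beta T_{\eta\bar\alpha\beta}\otimes E_{0\beta}.$$
These matrices exchange $\mathcal V_0=\CC^v\otimes\be_0$ and its orthogonal complement, and
\begin{equation}\label{cc}
c_{\eta,\alpha}c_{\eta',\beta}\big|_{\mathcal V_0}=\kappa^{-1}\delta_{\eta',\id}\,T_{\eta\bar\alpha\beta}.
\end{equation}
By \eqref{TT}, the squared norms of all products of $t$ of them add up to $O(\kappa^{-t/2})$. Put
$$A_+=\sum_{\eta,\alpha}c_{\eta,\alpha}\otimes u_\eta l_\alpha,\qquad A_-=\sum_{\eta,\alpha}c_{\eta,\alpha}\otimes u_\eta l_{\bar\alpha}^*.$$
For fixed $\eta_1$, the operators $u_{\eta_1}l_{\alpha_1}\cdots u_{\eta_t}l_{\alpha_t}$ are isometries with orthogonal ranges. So are the adjoints of the operators $u_{\eta_1}l^*_{\bar\alpha_1}\cdots u_{\eta_t}l^*_{\bar\alpha_t}$. Hence $\|A_\pm^t\|=O(\kappa^{-t/4})$, and $1-A_\pm$ are invertible. By \eqref{rel}, their product is a polynomial in $\bmm$:
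$$\Pi(\bmm):=(1-A_-)(1-A_+)=1-\sum_{\eta,\alpha}c_{\eta,\alpha}\otimes u_\eta m_\alpha+\sum_{\eta,\alpha}c_{\eta,\alpha}c_{\id,\bar\alpha}\otimes u_\eta.$$

Let $\mathcal H_0$ be the span of the vectors $u_\eta\Omega$. The operator $A_-$ vanishes on $\mathcal V\otimes\mathcal H_0$, and the range of $A_+$ is orthogonal to this space. So $\Pi(\bmm)^{-1}=(1-A_+)^{-1}(1-A_-)^{-1}$ compresses to the identity on it. In particular $(\id\otimes\phi)[\Pi(\bmm)^{-1}(1\otimes u_\eta)]=\delta_{\eta,\id}$. By \eqref{FF}, the Schur complement of $\Pi(\bmm^C)$ at the root is therefore
$$1+\sum_{\eta,\alpha}c_{\eta,\alpha}c_{\id,\bar\alpha}\otimes U_\eta-\sum_{\eta,\alpha,\beta}c_{\eta,\alpha}c_{\id,\beta}\otimes U_\eta C(\bar\alpha,\beta)
=1-\sum_{\eta,\alpha,\beta}c_{\eta,\alpha}c_{\id,\beta}\otimes T_{\eta\bar\alpha\beta}.$$
By \eqref{cc}, it acts on $\mathcal V_0\otimes\CC^v$ as $1-\kappa^{-1}\sum T_{\eta\alpha\beta}\otimes T_{\eta\alpha\beta}$. By \eqref{TT}, this operator annihilates $\sum_{I\in v}\be_I\otimes\be_I$. So $\Pi(\bmm^C)$ is not invertible. \qed

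\section{Proof of the convergence in distribution and of the column estimates}\label{s4}

From now on $K$ denotes constants that do not depend on $N$ and may change from line to line.

A \emph{hyperedge} is a multiset $e$ of $2k$ indices, and $x_e$ is the vector of all entries $x_\bi$ such that $\bi$ is an ordering of $e$. The $x_e$ are independent and centered, and $\E|x_e|^2\le K/n$. We write $v+w$ for the union of two vertices, counted with multiplicity. The block of $M_\alpha$ between $\CC^v$ and $\CC^w$ is a linear function of $x_{v+w}$. Grouping the terms of \eqref{gram} by hyperedge gives
\begin{equation}\label{Cv}
C_v=\sum_{e\supset v}C_v[e],\qquad\|C_v[e]\|\le K|x_e|^2,\qquad\sum_{w\in V}|x_{v+w}|^2\le K\|C_v\|,
\end{equation}
where $C_v[e]$ depends only on $x_e$.

\subsection{Classical inequalities}\label{s41}

We use four known results.
\begin{itemize}
\item \emph{Bennett.} If the $\xi_i$ are independent, real and centered, with $|\xi_i|\le\rho$ and total variance at most $s^2$, then $\Pb(|\sum\xi_i|>\eps)\le2(\mathrm es^2/\rho\eps)^{\eps/\rho}$.
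\item \emph{Decoupling} \cite{PM}. If the $\xi_i$ are independent and $(\xi'_i)$ is an independent copy of the family, then
$$\Pb\Big(\Big|\sum_{i\ne j}f_{ij}(\xi_i,\xi_j)\Big|\ge t\Big)\le K\,\Pb\Big(K\Big|\sum_{i\ne j}f_{ij}(\xi_i,\xi'_j)\Big|\ge t\Big)$$
with a universal constant $K$.
\item \emph{Seginer} \cite{Seg}. For a matrix with i.i.d.\ centered real entries, the expected operator norm is at most a universal constant times the sum of the expected largest row norm and the expected largest column norm.
\item \emph{Finner} \cite{Fin}. If the $f_i\ge0$ are functions of independent variables, and each variable appears in at most $r$ of them, then $\E\prod f_i\le\prod\|f_i\|_{L^r}$.
\end{itemize}
A hyperedge contains at most $\binom{2k}k$ vertices. So if each event $\mathcal A_v$ depends only on $(x_e)_{e\supset v}$, Finner's inequality gives
\begin{equation}\label{union}
\Pb(\text{no $\mathcal A_v$ occurs})\le\exp\Big(-\tbinom{2k}{k}^{-1}\sum_v\Pb(\mathcal A_v)\Big).
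\end{equation}

\subsection{Truncation and proof of item 1}\label{s42}

Choose $R=R_N\to0$, with $R\ge1/\log N$, so slowly that $R^{-1}n\E[|x|^21_{|x|>R/2}]\to0$. Under (H2), require also that $n^2\Pb(|x|>R/2)\to0$. Let $\hat x$ be $x1_{|x|\le R/2}$ minus its mean. That mean is $o(1/n)$. Thus $|\hat x|\le R$, $n\E|x-\hat x|^2\to0$, and $\hat x$ satisfies (H1).

Under (H2), with probability tending to one, each $M_\alpha-\hat M_\alpha$ has constant entries $o(1/n)$, and hence norm $o(1)$. Since $C\mapsto\bmm^C$ is uniformly continuous on bounded sets, it suffices to prove item 2 for the truncated entries.

\medskip\noindent\emph{Moments of the truncated tensor.} This computation follows \cite{DMN}. We have
$$\E\tr[U_{\eta_0}\hat M_{\alpha_1}U_{\eta_1}\cdots\hat M_{\alpha_p}U_{\eta_p}]=\frac1n\sum\E\prod_{s=1}^p\hat M_{\alpha_s}(I_s,J_s),$$
where the sum is subject to $J_s=\eta_sI_{s+1}$ for $s<p$ and $J_p=\eta_p\eta_0I_1$. The orbits of $I_1,J_1,\dots,J_p$ form a closed walk in $V$. A nonzero term uses some number $r$ of tensor positions, each at least twice, and is $O(n^{-r}R^{p-2r})$. It involves at most $k(r+1)$ indices, since only the first use of a position can bring new indices, and at most $k$ of them. So only terms with $p=2r$ and exactly $k(r+1)$ indices contribute to the limit.

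In such a term the visited vertices are disjoint $k$-sets. Each first use of a position leads to a new vertex, and the second use joins the same two vertices. The walk therefore crosses each edge of a tree once in each direction, which pairs the steps without crossings. Write $\alpha_s=(j_s,S_s)$. Two paired steps $s<t$ use the same position exactly when $S_t=[2k]\setminus S_s$, $I_t=J_s$ and $J_t=I_s$. They then contribute $(\delta_{j_s,j_t}+o(1))/n$. Removing innermost pairs one at a time shows that these equalities are compatible with the constraints exactly when the conditions on the $\eta_s$ in \eqref{wick} hold. In that case there are $(1+o(1))n^{r+1}$ terms. So the limit is \eqref{wick}.

\medskip\noindent\emph{Removing the truncation.} We have $\E\tr|M_\alpha-\hat M_\alpha|^2\to0$ and $\E\tr|\hat M_\alpha|^2\le K$. By Markov's inequality there is $\delta_N\to0$ such that, with probability tending to one and up to matrices of rank $o(n)$, the first matrix has norm at most $\delta_N$ and the second has norm at most $\log(1/\delta_N)$. Then $P(\bM_N)-P(\hat\bM_N)$ is the sum of a matrix of rank $o(n)$ and a matrix of norm $o(1)$. So for self-adjoint $P$ the two expected spectral distributions have the same limit, which is the distribution of $P(\bmm)$.

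\medskip\noindent\emph{Concentration.} Divide the entries into $N$ independent groups according to their first index. Changing one group changes $P(\bM_N)$ by a matrix of rank $O(N^{k-1})$. For $f$ of bounded variation, it therefore changes $\tr f(P(\bM_N))$ by $O(1/N)$. The bounded differences inequality and the Borel--Cantelli lemma give item 1. \qed

\medskip
For truncated entries $\E\tr|P(\hat\bM_N)|^2$ is bounded, so item 1 also gives, for every polynomial $P$,
\begin{equation}\label{trace}
\tr P(\hat\bM_N)\to\phi(P(\bmm))\quad\text{in probability.}
\end{equation}

\subsection{Column estimates}\label{s43}

Until item 2 is proved, we drop the hats and assume that $|x|\le R\le1$ and that $\kappa_N$ is bounded in probability.

Let $Y$ be a sum of $n$ independent copies of $|x|^2$. For fixed $S$, the variables $\Tr C_{S,I}$ are $n$ independent copies of $Y$. Hence $\Pb(Y>K_0-1)\le1/n$ for some constant $K_0$. We now use Hoffmann-J{\o}rgensen's stopping argument: restart the sum each time it exceeds $K_0-1$. Every completed piece is at most $K_0$, so
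\begin{equation}\label{tail}
\Pb(Y>jK_0)\le n^{-j},\qquad j=1,2,\dots
\end{equation}
By Seginer's theorem, $\E\|M_\alpha\|\le K$. We fix $\Theta\ge1$ and put
$$\mathcal G=\big\{\max_\alpha\|M_\alpha\|\le\Theta\big\}.$$
The probability of $\mathcal G$ is close to one for large $\Theta$, uniformly in $N$. So it suffices to prove item 2 on $\mathcal G$. On this event $\|C_v\|\le q\Theta^2$ for all $v$.

We call a random variable \emph{negligible} if, for all $\eps,A>0$, its modulus exceeds $\eps$ with probability at most $N^{-A}$ for large $N$, uniformly in the parameters involved.

\begin{lemma}\label{cols}
Let $\mathcal I$ be a deterministic set of tensor positions.
\begin{enumerate}
\item[(i)] If $|\mathcal I|\le KnN^{-c}$ with $c>0$, then $\sum_{\bi\in\mathcal I}|x_\bi|^2$ is negligible. In particular $\|C_v-C'_v\|$ is negligible. This part does not use the boundedness of $\kappa_N$.
\item[(ii)] If $|\mathcal I|\le Kn$ and $W$ is a deterministic matrix with $\|W\|\le K$, then $\sum_{\bi\ne\bi'\in\mathcal I}W_{\bi\bi'}x_\bi^{(j)}x_{\bi'}^{(j')}$ is negligible.
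\item[(iii)] For $I,I'\in v$, the difference $\langle M_\alpha\be_I,U_\eta M_\beta\be_{I'}\rangle-\delta_{\eta,\id}\delta_{I,I'}C_I(\alpha,\beta)$ is negligible.
\item[(iv)] For every $\eps>0$ there is $c>0$ such that $\Pb(\|C_v-\one\|>\eps)\le N^{-c}$ for all $v$ and all large $N$.
\item[(v)] For every $\eps>0$, $\max_v\sum_w|x_{v+w}|^2\,1_{\|C_w-\one\|>\eps}\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The mean and the variance are $O(N^{-c})$. Apply Bennett's inequality with $\rho=R$, and recall that $1/\log N\le R\to0$.

(ii) Removing the diagonal of $W$ at most doubles its norm. By decoupling, it suffices to treat $\sum_\bi x_\bi^{(j)}\psi_\bi$, where $\psi$ is the image under this matrix of an independent copy $x'$ of $(x_\bi^{(j')})_{\bi\in\mathcal I}$. By \eqref{tail}, $\|x'\|^2\le1/R$ outside an event of probability smaller than any power of $N$. Given such an $x'$, the terms are bounded by $KR^{1/2}$ and have total variance at most $K/(nR)$. Apply Bennett's inequality to the real and imaginary parts.

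(iii) With $\alpha=(j,S)$ and $\beta=(j',S')$, the inner product equals $\sum_Jx^{(j)}_{[\eta J,I]_S}x^{(j')}_{[J,I']_{S'}}$. If $(\eta,S,I)=(\id,S',I')$, this is $C_I(\alpha,\beta)$. Otherwise the subtracted term is zero, and the two positions differ whenever $J$ consists of distinct indices outside $v$. These $J$ are handled by (ii). The remaining $O(N^{k-1})$ are handled by (i) and Cauchy--Schwarz.

(iv) Put $\lambda=(\log n)/(2K_0)$. By \eqref{tail}, $\E e^{\lambda Y}\le2\sqrt n$, so $n\E(e^{\lambda|x|^2}-1)\le\log n$ for large $N$. We have $e^{ts}\le1+ts+t^2(e^{|s|}-1)$ for $|t|\le1$. Apply this with $s=\lambda x^{(j)}x^{(j')}$. It shows that, for $0<t\le1$, an entry of $C_{S,I}$ deviates from its mean by more than $\eps$ with probability at most $2\exp(-t\lambda\eps+t^2\log n)$. Take $t$ small, and note that $\E C_{S,I}\to1_q$.

(v) Fix $v$. Let $V_v$ consist of the vertices that meet $v$, together with the vertices $w$ disjoint from $v$ such that $\|C_w-C_w[v+w]-\one\|>\eps/2$. For $w$ disjoint from $v$, the only hyperedge containing both is $v+w$. So $V_v$ is independent of $(x_e)_{e\supset v}$. For large $N$ it contains every $w$ with $\|C_w-\one\|>\eps$, and
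$$|V_v|\le KN^{k-1}+\#\{w:\|C_w-\one\|>\eps/4\}.$$
The right side does not depend on $v$. By (iv) and Markov's inequality, it is at most $nN^{-c'}$ for some $c'>0$, with probability tending to one. Apply (i) conditionally on $V_v$, on the event $|V_v|\le nN^{-c'}$, and take a union bound over $v$.
\end{proof}

\section{Proof of the upper bound on norms}\label{s5}

Fix a pencil $L$, and put $\Sigma_N=\spec L(\bmm)\cup\bigcup_{v\in V}\spec L(\bmm^{C_v})$. The upper bound in item 2 will follow from the next statement.

\begin{proposition}\label{gap}
Let $\eps>0$, and let $z_0\in\RR$ satisfy $\dist(z_0,\spec L(\bmm))\ge\eps$. There is $r\in(0,\eps)$ such that
$$\Pb\big(\mathcal G,\ \dist(z_0,\Sigma_N)\ge\eps,\ \dist(z_0,\spec L(\bM_N))\le r\big)\to0.$$
\end{proposition}

Constants may now depend on $L$, $z_0$, $\eps$ and $\Theta$. They never depend on $N$, on $z$, or on the paths considered below.

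\subsection{Non-backtracking method with random weights}

Formula \eqref{Z} defines $Z(C,z)$ for every family $C$ of real symmetric matrices, and it is affine in $C$. For each type of vertex, the set
$$\mathcal K=\{C:\ \|C\|\le q\Theta^2,\ \|Z(C,z_0)^{-1}\|\le1/\eps\}$$
is compact and contains $\one$. Choose a function $\chi$ of Gevrey class two that equals one on $\mathcal K$ and has compact support in the open set where $Z(C,z_0)$ is invertible; see \cite[Section 1.4]{Hor}. For $z$ in a small disc around $z_0$, put $g(C,z)=\chi(C)Z(C,z)^{-1}$, extended by zero. This function is holomorphic in $z$, and its derivatives in $C$ satisfy
\begin{equation}\label{gevrey}
\|\partial_C^jg(C,z)\|\le K^{j+1}(j!)^2\quad(j\ge0).
\end{equation}
The \emph{weight} of the vertex $v$ is $g_v=g(C_v,z)$. Since $g(\one,z)=G(z)$,
\begin{equation}\label{lip}
\|g_v-G\|\le K\min(1,\|C_v-\one\|).
\end{equation}
By Lemma \ref{contr} and continuity, we can fix an integer $t_0\ge1$ and then $r\in(0,\eps)$ such that the disc $|z-z_0|\le3r$ lies inside the previous one and
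\begin{equation}\label{t0}
\Xi_{t_0}(z)\le\frac1{16\,k!}\qquad\text{for }|z-z_0|\le3r.
\end{equation}

Let $X=\sum_\alpha a_\alpha\otimes M_\alpha$, with blocks $X_{vw}:\CC^D\otimes\CC^w\to\CC^D\otimes\CC^v$. Then $X_{vw}^*=X_{wv}$ and $\|X_{vw}\|\le K|x_{v+w}|\le KR$. The non-backtracking operator $B=B(z)$ acts on families $f=(f_{vw})_{v\ne w}$, with $f_{vw}\in\CC^D\otimes\CC^v$, by
$$(Bf)_{vw}=\sum_{w'\ne v,w}g_vX_{vw'}f_{w'v}.$$

\begin{proposition}\label{nb}
Let $\ell=\lceil(2k+1)t_0\log_2N\rceil$. Then $\E\|B(z)^\ell\|_2^2\to0$, uniformly for $|z-z_0|\le3r$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{gap}, assuming Proposition \ref{nb}]
The function $\|B(z)^\ell\|_2^2$ is subharmonic. Its supremum over $|z-z_0|\le2r$ is therefore at most $(\pi r^2)^{-1}$ times its integral over $|z-z_0|\le3r$. So, with probability tending to one, $1$ is not an eigenvalue of $B(z)$ for any $z$ in the smaller disc.

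Suppose that $\mathcal G$ holds and that $\dist(z_0,\Sigma_N)\ge\eps$. By \eqref{Zbound}, every $C_v$ lies in $\mathcal K$. Thus $g_v=Z(C_v,z)^{-1}$, which is Hermitian for real $z$. Let $z\in[z_0-2r,z_0+2r]$. Given $\psi=(\psi_v)_{v\in V}$, the equations $f_{vw}=\psi_v-g_vX_{vw}f_{wv}$ have, for large $N$, the unique solution
$$f_{wv}=(1-g_wX_{wv}g_vX_{vw})^{-1}(\psi_w-g_wX_{wv}\psi_v).$$
Define a matrix $H=H(z)$ by
$$(H\psi)_v=g_v^{-1}\psi_v-\sum_{w\ne v}X_{vw}f_{wv}.$$
If $H\psi=0$ and $\psi\ne0$, then $f\ne0$, and substitution gives $Bf=f$. So on our event, outside a set of vanishing probability, $H(z)$ is invertible throughout the interval.

Expanding the inverse in a Neumann series shows that $H(z)$ is Hermitian and continuous in $z$. By \eqref{Cv} we have $\sum_w\|X_{vw}\|^3\le KR$, and also $\|X_{vv}\|\le KR$. The Schur test then gives, in operator norm,
$$H(z)=\diag\Big(Z(C_v,z)+\sum_wX_{vw}g_wX_{wv}\Big)_{v\in V}-X+O(R).$$
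By \eqref{lip}, \eqref{Cv} and Lemma \ref{cols}(v), we may replace $g_w$ by $G$ in this formula. By Lemma \ref{cols}(iii), we may then replace $\sum_wX_{vw}GX_{wv}$ by $\sum_{\alpha,\beta}a_\alpha^*\bar Ga_\beta\otimes C_v(\alpha,\beta)$. Both errors tend to zero in probability, uniformly in $v$ and $z$. The last sum cancels the last term of \eqref{Z}. Hence, outside a further event of vanishing probability,
$$\|H(z)-(z-L(\bM_N))\|<r\qquad\text{for all }z\in[z_0-2r,z_0+2r].$$
Suppose $L(\bM_N)$ had an eigenvalue in $[z_0-r,z_0+r]$. By Weyl's inequality, one of the ordered eigenvalues of $H(z)$ would be negative at $z_0-2r$ and positive at $z_0+2r$. It would vanish in between, contradicting invertibility.
\end{proof}

\subsection{Structure of pairs of paths}\label{s52}

A \emph{path} is a sequence $\gamma=(v_0,\dots,v_t)$ of vertices with $v_{s+1}\ne v_s$ and $v_{s+2}\ne v_s$. We put
$$B_\gamma=g_{v_0}X_{v_0v_1}\cdots g_{v_{t-1}}X_{v_{t-1}v_t}.$$
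Expanding $B^\ell$ gives
\begin{equation}\label{expand}
\E\|B^\ell\|_2^2\le n\sum_{\gamma,\gamma'}\big|\E\Tr B_\gamma B_{\gamma'}^*\big|,
\end{equation}
where $\gamma,\gamma'$ have length $\ell$, the same origin $v_0$ and the same end $v_\ell$. The factor $n$ bounds the number of choices of the second vertex in the row index of $B^\ell$.

Follow $\gamma$, and then follow $\gamma'$ backwards. This is a closed walk of $2\ell$ steps. Let $\Gamma$ be the simple graph it traces on $V$. A step between $v$ and $w$ \emph{uses} the hyperedge $v+w$. When $k\ge2$, different edges of $\Gamma$ may use the same hyperedge. Let $\mathsf h$ be the number of hyperedges used, let $\mathsf i$ be the number of indices that occur, and put
$$\sd=k(\mathsf h+1)-\mathsf i+1.$$

\begin{definition}
A vertex of $\Gamma$ is \emph{clean} if it differs from $v_0$ and $v_\ell$, has degree two, and consists of $k$ distinct indices that occur in no other vertex of $\Gamma$.
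\end{definition}

\begin{lemma}\label{geom}
We have $1\le\sd\le K\ell$, and at most $K\sd$ edges of $\Gamma$ have an endpoint that is not clean.
\end{lemma}

\begin{proof}
Order the hyperedges by their first use. Call a hyperedge \emph{fresh} if its first use is a step from some $v$ to a vertex $w$ made of $k$ distinct indices not seen before. Call $v$ its \emph{base}, $w$ its \emph{tip}, and $\{v,w\}$ a \emph{principal} edge. The tips are pairwise disjoint, and the principal edges form a forest. A hyperedge that is not fresh brings at most $k-1$ new indices. So there are at most $\sd-1$ such hyperedges, and in particular $\sd\ge1$. The bound $\sd\le K\ell$ follows from $\mathsf h\le2\ell$.

A vertex contained in two fresh hyperedges is the base of the later one. Indeed, its indices had already been seen, so it avoids the tip of the later one.

Let $\{v,w\}$ be a non-principal edge, first crossed from $v$ to $w$, such that $e=v+w$ is fresh. Then $v$ is not the base of $e$. So $e$ is the earliest fresh hyperedge containing $v$, and $v$ determines the edge. Suppose $v\ne v_0$, and let $e'$ be the hyperedge used when $v$ is first reached. We have $e'\ne e$, since otherwise $\{v,w\}$ would have been crossed earlier. If $e'$ were fresh, $v$ would be its base and would have been visited before $e'$ was first used, which is absurd. So $v$ is $v_0$ or lies in a hyperedge that is not fresh. Since a hyperedge contains a bounded number of vertices, $\Gamma$ has at most $K\sd$ non-principal edges in total.

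Consequently the number of edges of $\Gamma$ exceeds the number of its vertices by at most $K\sd$. All vertices other than $v_0,v_\ell$ have degree at least two. So the vertices of degree at least three have total degree at most $K\sd$. A vertex that is not a tip is $v_0$ or is first reached along a non-principal edge. There are at most $K\sd$ such vertices, and each meets at most $k$ tips. Every remaining tip of degree two, other than $v_\ell$, is clean. Hence the vertices that are not clean have total degree at most $K\sd$.
\end{proof}

The clean vertices induce at most $K\sd$ disjoint paths in $\Gamma$, which we call \emph{chains}. The definition has two consequences.
\begin{itemize}
\item[(a)] The walk never turns back at a clean vertex. So each chain is always crossed from end to end, inside $\gamma$ or inside $\gamma'$.
\item[(b)] Only two used hyperedges meet a given clean vertex, namely those of its two edges, and no other edge uses them. The hyperedge of an edge of a chain contains no vertex of $\Gamma$ other than the two endpoints.
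\end{itemize}
Cut each chain that is crossed exactly twice into consecutive \emph{segments} of $t_0$ edges, leaving fewer than $t_0$ edges over. Let $\mathsf b$ be the number of segments. Let $\mu_e$ be the number of steps that use $e$, and put $\mathsf s=\sum_{e:\mu_e\ne2}\mu_e$. At most $K\sd$ hyperedges with $\mu_e=2$ lie outside the segments, so
\begin{equation}\label{steps}
2\ell\le2t_0\mathsf b+\mathsf s+K\sd.
\end{equation}

\begin{lemma}\label{count}
The number of pairs $(\gamma,\gamma')$ with given $\sd,\mathsf h,\mathsf b,\mathsf s$ is at most $\ell^{K\sd}(K\sd)^{\mathsf s}N^{\mathsf i}\,(k!)^{-t_0\mathsf b}$.
\end{lemma}

\begin{proof}
First choose the number of vertices that are not clean, the pattern of equalities among their indices, the way edges and chains join them, and the lengths of the chains. By Lemma \ref{geom} there are at most $\ell^{K\sd}$ choices. They fix the number $\mathsf c\ge t_0\mathsf b$ of clean vertices. There are then at most $N^{\mathsf i-k\mathsf c}(N^k/k!)^{\mathsf c}$ ways to choose the actual vertices.

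Given $\Gamma$, the walk is determined by $v_0$ and by the steps that leave vertices that are not clean. There are at most $\mathsf s+K\sd$ such steps, each with at most $K\sd$ options.
\end{proof}

\subsection{Expected weight of a pair of paths}

The weights depend on the entries, so a hyperedge used only once does not force the expectation to vanish. The next proof shows that it costs as much as a hyperedge used three times.

\begin{lemma}\label{weight}
For large $N$, every pair of paths satisfies
$$\big|\E\Tr B_\gamma B_{\gamma'}^*\big|\le\ell^{K\sd}\,n^{-\mathsf h}\,\big((k!)^{t_0}/2\big)^{\mathsf b}\,(KR^{1/3})^{\mathsf s}.$$
\end{lemma}

\begin{proof}
\emph{Hyperedges used once.} Let $E_1=\{e:\mu_e=1\}$. For $\tau\in[0,1]^{E_1}$, let $\Phi(\tau)$ be obtained from $\Tr B_\gamma B_{\gamma'}^*$ by replacing $C_v[e]$ with $\tau_eC_v[e]$ inside every weight, for all $e\in E_1$. The factors $X_{vw}$ are left unchanged. If $\tau_e=0$, then $\Phi(\tau)$ is linear in $x_e$ and has mean zero. Hence
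$$\E\Tr B_\gamma B_{\gamma'}^*=\int_{[0,1]^{E_1}}\E\,\partial\Phi(\tau)\,d\tau,\qquad\partial=\prod_{e\in E_1}\frac{\partial}{\partial\tau_e}.$$

Expand $\partial\Phi$ by the Leibniz rule. If $e\in E_1$ is the hyperedge of an edge of a chain, then by (a) and (b) its derivative can fall on only two weight factors. For each of the at most $K\sd$ other elements of $E_1$ there are at most $2\ell$ possibilities. A weight at a clean vertex receives at most two derivatives, and the other weights receive at most $K\sd$ in total. So the number of terms and the factorials in \eqref{gevrey} together contribute at most $\ell^{K\sd}K^{|E_1|}$. By \eqref{Cv}, the derivative in $\tau_e$ produces a factor at most $K|x_e|^2$. By (b), the weights in the segments do not depend on $\tau$. Finally, by \eqref{steps}, at most $\mathsf s+K\sd$ steps lie outside the segments. Therefore
\begin{equation}\label{pointwise}
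|\partial\Phi(\tau)|\le\ell^{K\sd}K^{\mathsf s}\prod_{e\in E_1}|x_e|^3\ \prod_{e\in E_2}|x_e|^{\mu_e}\ \prod_\pi\max(\|B_\pi\|,\|B_{\bar\pi}\|)^2.
\end{equation}
Here $E_2$ is the set of hyperedges outside the segments with $\mu_e\ge2$. The last product is over the segments $\pi$, and $\bar\pi$ is $\pi$ reversed.

\emph{Segments.} Let $B^0_\pi$ be $B_\pi$ with every weight replaced by $G$. For a clean vertex $v$, let $C_v^\circ$ be $C_v$ without the terms of its two used hyperedges. Put
$$\delta_\pi=R^2+\sum_{v\in\pi}\min(1,\|C_v^\circ-\one\|),$$
which depends only on unused hyperedges. By \eqref{lip},
\begin{equation}\label{seg}
\max(\|B_\pi\|,\|B_{\bar\pi}\|)^2\le2\|B^0_\pi\|_2^2+2\|B^0_{\bar\pi}\|_2^2+K\delta_\pi^2\prod_{e\in\pi}|x_e|^2.
\end{equation}

Let $v,w$ be disjoint $k$-sets. The positions $[I,J]_S$, for $I\in v$, $J\in w$ and $|S|=k$, are all distinct. Writing $\Tr_w$ for the partial trace over $\CC^w$, we get for deterministic $Y$
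$$\E[X_{vw}YX_{vw}^*]=\frac1n\sum_\alpha a_\alpha(\Tr_wY)a_\alpha^*\otimes1+o(\|Y\|/n).$$
Since $\CC^v$ is the regular representation, $\Tr_v[G(Y'\otimes1)G^*]=k!\sum_\eta G_\eta Y'G_\eta^*$ for $Y'\in\mathrm M_D(\CC)$. Applying these two identities $t_0$ times gives
$$\E\|B_\pi^0\|_2^2=(k!/n)^{t_0}\big(k!\,\Xi_{t_0}(z)+o(1)\big),$$
and the same holds for $\bar\pi$.

\emph{Integration.} Insert \eqref{seg} into \eqref{pointwise}, and integrate over the used hyperedges with the unused ones fixed. The factors are independent. By \eqref{t0}, a segment contributes at most $(k!/n)^{t_0}(\frac13+K\delta_\pi^2)$. Any other hyperedge contributes at most $K/n$ if $\mu_e=2$, and at most $(KR^{1/3})^{\mu_e}/n$ otherwise. For the last bound we use $\E|x_e|^3\le KR/n$, and $\mu-2\ge\mu/3$ for $\mu\ge3$.

It remains to integrate over the unused hyperedges. Each contains at most two clean vertices, so it affects at most four of the $\delta_\pi$. The $\delta_\pi$ are bounded and, by Lemma \ref{cols}(iv), tend to zero in probability, uniformly in $\pi$. For large $N$, Finner's inequality gives
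\[\E\prod_\pi\big(\tfrac13+K\delta_\pi^2\big)\le\prod_\pi\big\|\tfrac13+K\delta_\pi^2\big\|_{L^4}\le2^{-\mathsf b}.\qedhere\]
\end{proof}

\subsection{Summation and return to polynomials}\label{s54}

\begin{proof}[Proof of Proposition \ref{nb}]
We have $N^{\mathsf i}n^{-\mathsf h}=N^{k+1-\sd}$, and \eqref{steps} gives $2^{-\mathsf b}\le2^{-\ell/t_0}2^{\mathsf s+K\sd}$. So \eqref{expand} and Lemmas \ref{count} and \ref{weight} yield
$$\E\|B^\ell\|_2^2\le N^{2k+1}2^{-\ell/t_0}\sum_{\sd\ge1}\ \sum_{\mathsf h,\mathsf b,\mathsf s\le2\ell}N^{-\sd}\,\ell^{K\sd}\,(K\sd R^{1/3})^{\mathsf s}.$$
The prefactor is at most one by the choice of $\ell$. For $a\ge0$ and $\mathsf s\le2\ell$ we have $a^{\mathsf s}\le\exp(2\ell a)$. The sum is therefore at most
$$(2\ell+1)^3\sum_{\sd\ge1}\Big(N^{-1}\ell^K\exp(2K\ell R^{1/3})\Big)^{\sd}=N^{-1+o(1)},$$
because $\ell=O(\log N)$ and $R\to0$.
\end{proof}

This completes the proof of Proposition \ref{gap}. On $\mathcal G$, the spectrum of $L(\bM_N)$ lies in a fixed compact interval. Cover the points of this interval at distance at least $\eps$ from $\spec L(\bmm)$ by finitely many of the intervals $(z_0-r,z_0+r)$. Since $r<\eps$, we obtain
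\begin{equation}\label{incl}
\Pb\big(\mathcal G,\ \spec L(\bM_N)\not\subset\Sigma_N+[-2\eps,2\eps]\big)\to0.
\end{equation}
Put $\mathbf n_N=\bmm\oplus\bigoplus_v\bmm^{C_v}$, so that $\Sigma_N=\spec L(\mathbf n_N)$.

\begin{corollary}\label{upper}
For every polynomial $P$ and every $\eps>0$, $\Pb(\mathcal G,\ \|P(\bM_N)\|>\|P(\mathbf n_N)\|+\eps)\to0$.
\end{corollary}

\begin{proof}
Suppose not. By \eqref{incl} and a diagonal argument, we can choose one outcome in this event for each $N$ in a subsequence, so that $\spec L(\bM_N)$ lies within $o(1)$ of $\spec L(\mathbf n_N)$ for every pencil with Gaussian rational entries. Both families are bounded in norm, so the same holds for every pencil. We may also assume that $\|P(\bM_N)\|$ and $\|P(\mathbf n_N)\|$ converge.

Consider the two families in the $C^*$-algebras of bounded sequences modulo null sequences. There the spectrum of a self-adjoint sequence $(Y_N)$ is $\{z:\liminf\dist(z,\spec Y_N)=0\}$. So Theorem \ref{lin} applies and gives $\lim\|P(\bM_N)\|\le\lim\|P(\mathbf n_N)\|$, a contradiction.
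\end{proof}

\section{Proof of the lower bound on norms}\label{s6}

\subsection{Local limit at an atypical vertex}

We write $[Y]_v$ for the compression of an operator $Y$ to $\CC^v$. An atypical profile is a rare event, so we need the local limit conditionally on it.

\begin{lemma}\label{local}
Fix a polynomial $Q$, a number $\eps>0$, a type of vertex, and a bounded Borel set $\mathcal C$ of profiles. For $v$ of that type, let
$$\mathcal A_v=\{C'_v\in\mathcal C\},\qquad\mathcal D_v=\big\{\|[Q(\bM_N)]_v-[Q(\bmm^{C'_v})]_v\|>\eps\big\}.$$
There is an event $\mathcal G'\subset\mathcal G$ with $\Pb(\mathcal G\setminus\mathcal G')\to0$ such that, uniformly in $v$,
$$\Pb(\mathcal G'\cap\mathcal A_v\cap\mathcal D_v)=o\big(\Pb(\mathcal A_v)+1/n\big).$$
\end{lemma}

\begin{proof}
We may assume that $Q$ is a monomial. By \eqref{trace}, we can choose $\mathcal G'$ on which the normalized traces of all monomials of degree at most $\deg Q$ are within a deterministic $o(1)$ of their limits.

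Write $\CC^n=\CC^v\oplus H'\oplus H''$, where $H'$ is spanned by the $\be_J$ such that $J$ contains no index of $v$. The three spaces are invariant under the $U_\eta$, and $\dim H''=O(N^{k-1})$. Let $\bM'$ be the compression of $\bM_N$ to $H'$, and let $\tilde F_\alpha:\CC^v\to H'$ be the corresponding block of $M_\alpha$. The family $\bM'$, the family $\tilde F$, and the blocks of the $M_\alpha$ from $H'$ to $H''$ involve three disjoint sets of hyperedges. They are therefore independent. The event $\mathcal A_v$ depends only on $\tilde F$. Let $\tilde\bM$ consist of the $U_\eta$ and the matrices
$$\tilde M_\alpha=\begin{pmatrix}0&\tilde F_{\bar\alpha}^*\\\tilde F_\alpha&M'_\alpha\end{pmatrix}\quad\text{on }\CC^v\oplus H'.$$
On $\mathcal G'$ we have $\|M'_\alpha\|\le\Theta$, and the traces of $\bM'$ are within $O(1/N)$ of those of $\bM_N$, hence within $o(1)$ of their limits. We condition on any $\bM'$ that satisfies these norm and trace bounds.

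\emph{Comparison of $\tilde\bM$ with the local model.} Multiplying out the blocks expresses $[Q(\tilde\bM)]_v$ as a sum of products of the $U_\eta$ and of matrices $\tilde F_\alpha^*W(\bM')\tilde F_\beta$, where $W$ is a monomial of degree at most $\deg Q$. By \eqref{FF}, $[Q(\bmm^{C'_v})]_v$ is the same sum with $\phi(W(\bmm))C'_v(\alpha,\beta)$ in place of these matrices.

Write $\alpha=(j,S)$ and $\beta=(j',S')$, and consider the $(I,I')$ entry of $\tilde F_\alpha^*W(\bM')\tilde F_\beta$. By Lemma \ref{cols}(ii), it is negligible if $(S,I)\ne(S',I')$. Otherwise it differs by a negligible amount from
$$\sum_JW(\bM')_{JJ}\,y_J,\qquad y_J=x^{(j)}_{[J,I]_S}x^{(j')}_{[J,I]_S}.$$
Conditionally on $\mathcal A_v$, the $y_J$ are exchangeable. Given also their unordered values, this sum has mean $\tr W(\bM')\cdot\sum_Jy_J$ and variance at most $K\sum_Jy_J^2\le KR^2$. Here $\sum_Jy_J$ is the $(I,I)$ entry of $C'_v(\alpha,\beta)$. Chebyshev's inequality therefore gives $\|[Q(\tilde\bM)]_v-[Q(\bmm^{C'_v})]_v\|\le\eps/2$, outside a part of $\mathcal A_v$ of probability $o(\Pb(\mathcal A_v)+1/n)$.

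\emph{Comparison of $\tilde\bM$ with $\bM_N$.} For $I\in v$, the vector $(Q(\bM_N)-Q(\tilde\bM))\be_I$ is a telescoping sum of terms $W(\bM_N)(M_\alpha-\tilde M_\alpha)\psi$. Here $\psi\in\CC^v\oplus H'$ is a function of $(\bM',\tilde F)$ that is bounded on $\mathcal A_v$, and $\|W(\bM_N)\|\le K$ on $\mathcal G$.

On $\CC^v$, the operator $M_\alpha-\tilde M_\alpha$ involves $O(N^{k-1})$ entries, so its norm is negligible by Lemma \ref{cols}(i). On $H'$, it is the block of $M_\alpha$ from $H'$ to $H''$. Given $(\bM',\tilde F)$, the image of the $H'$-component of $\psi$ therefore has expected squared norm at most $K\dim H''/n=O(1/N)$. Markov's inequality completes the proof.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of item 2 of Theorem \ref{main}]
The upper bound is Corollary \ref{upper}. Since $\Omega$ is cyclic, $\|P(\bmm)\|^2$ is the supremum of $\phi(Q^*P^*PQ)/\phi(Q^*Q)$ over polynomials $Q$ with $Q(\bmm)\Omega\ne0$. So \eqref{trace} gives $\|P(\bM_N)\|\ge\|P(\bmm)\|-o(1)$ in probability. For the remaining terms, Lemma \ref{cols}(i) allows us to replace $C_v$ by $C'_v$.

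Fix $\eps>0$ and a type of vertex. Consider the compact set of profiles $C$ with
$$\|C\|\le q\Theta^2\qquad\text{and}\qquad\|P(\bmm^C)\|\ge\|P(\bmm)\|+\eps.$$
On the orthogonal complement of the invariant subspace generated by the root, $\bmm^C$ acts as a restriction of $\bmm\otimes1$. So for such $C$, the operator $P(\bmm^C)$ has the same norm as its restriction to the subspace generated by the root. Hence there are polynomials $Q_I$ such that $\psi=\sum_{I\in v}Q_I(\bmm^C)\be_I$ satisfies
$$\|P(\bmm^C)\psi\|^2>(\|P(\bmm^C)\|-\eps)^2\,\|\psi\|^2.$$
The two squared vector norms are sums of entries of the compressions of $Q_I^*P^*PQ_{I'}$ and $Q_I^*Q_{I'}$ to the root. The inequality is strict, so it survives small perturbations of these entries. Apply Lemma \ref{local} to these finitely many polynomials, with a small tolerance and a small neighborhood $\mathcal C$ of $C$. Let $\mathcal D_v$ now denote the union of the exceptional events, and $\mathcal G'$ the intersection of the good ones. On $\mathcal A_v\setminus\mathcal D_v$ we then have
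$$\|P(\bM_N)\|\ge\sup_{\tilde C\in\mathcal C}\|P(\bmm^{\tilde C})\|-2\eps.$$

Finitely many such neighborhoods cover the compact set. It thus suffices to show, for each of them, that the following event has vanishing probability: $\mathcal G'$ holds and some $\mathcal A_v$ occurs, but no $\mathcal A_v\setminus\mathcal D_v$ occurs.

Fix $t>0$. If $\sum_v\Pb(\mathcal A_v)\le t$, then Lemma \ref{local} and a union bound show that the probability is at most $(t+1)\,o(1)$. Otherwise, choose a set of vertices over which $\sum\Pb(\mathcal A_v)\in[t,t+1]$. By \eqref{union} and Lemma \ref{local}, applied to this set, the probability is at most $\exp(-t/\binom{2k}k)+(t+2)\,o(1)$. Let $N\to\infty$, and then $t\to\infty$. This proves item 2 on $\mathcal G$. Letting $\Theta\to\infty$ and removing the truncation proves it in general.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem \ref{main}]
Suppose that $\Pb(\kappa_N>1+\eps)\to0$ for every $\eps>0$. The convex combinations
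$$\tilde C_v=\one+\max(1,\kappa_N)^{-1/2}(C_v-\one)$$
are profiles with $\kappa(\tilde C_v)\le1$, and $\max_v\|\tilde C_v-C_v\|\to0$ in probability. By Proposition \ref{crit} and uniform continuity, $\max_v\|P(\bmm^{C_v})\|\le\|P(\bmm)\|+o(1)$ in probability. Item 2 gives the convergence of norms. Since the norms are bounded, item 1 gives the convergence of traces.

Conversely, assume strong convergence. Then $\|M_\alpha\|\to2$, so there is $K$ such that $\Pb(\kappa_N\le K)\to1$, and item 2 applies. Fix $\eps>0$. For each type of vertex, the set $\{C:1+\eps\le\kappa(C)\le K\}$ is compact. By Proposition \ref{crit}, it is covered by finitely many open sets of the form
$$\{C:\|P(\bmm^C)\|>\|P(\bmm)\|+\delta\},\qquad\delta>0.$$
By item 2 and the convergence of $\|P(\bM_N)\|$, the probability that some $C_v$ lies in one of these sets tends to zero. Hence $\Pb(\kappa_N>1+\eps)\to0$.
\end{proof}

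\end{document}
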